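# Hyperbolicity and regularity of Morse boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murray proved that a CAT(0) group with more than two points in its contracting boundary is hyperbolic if and only if that boundary is metrizable. We extend and refine this theorem for all proper cocompact geodesic spaces. The Morse boundary is regular if and only if it is σ-compact, and otherwise it is regular at no point. Consequently, a finitely generated group has regular Morse boundary exactly when it is Morse local-to-global, and some small cancellation groups have non-regular Morse boundary. In the non-hyperbolic case, the Morse boundary is always meagre in itself and carries no stationary measure. Finally, every Morse boundary of such a space with at least three points contains a Cantor set, which answers a question of Charney, Cordes and Sisto.

## 1. Introduction

Throughout, $X$ is a proper geodesic metric space with basepoint $o$. A countable group $G$ acts on $X$ by isometries, and every point of $X$ is within distance $R$ of $Go$. The action need not be proper. Cayley graphs of finitely generated groups are the main examples.

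We write $\partial X$ for the Morse boundary with its direct limit topology [Co]. For CAT(0) spaces this is the contracting boundary of Charney and Sultan [CS].

### Previous results

Murray [Mu, Theorem 5.1] considered CAT(0) spaces with a geometric action and $|\partial X|>2$. He showed that hyperbolicity of $X$ is equivalent to each of compactness, local compactness, first countability and metrizability of $\partial X$. The strongest later results in this direction that I know are the following.

- Cordes and Durham [CD] extended the compactness criterion to all finitely generated groups; see also Liu [Li]. Cashen and Mackay [CM] introduced a coarser Hausdorff topology, metrizable for groups, and proved the same criterion for it. In particular, $\partial X$ is Hausdorff.
- Charney, Cordes and Sisto [CCS, §4] showed that, for a non-hyperbolic group, every stratum has empty interior in a larger one. They noted that σ-compact Morse boundaries are $k_\omega$-spaces. They asked whether a non-compact Morse boundary of a group can fail to contain a Cantor set.
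- Zbinden [Zb] found $C'(1/6)$ groups whose Morse boundary is not σ-compact. Abbott and Zbinden [AZ, Theorem 1.1] proved that, for a finitely generated group, σ-compactness of the Morse boundary is equivalent to its being a direct limit of countably many strata, and to the Morse local-to-global property.
- He, Spriano and Zbinden [HSZ] treated non-hyperbolic groups that are Morse local-to-global *and* act geometrically on a space with a strongly contracting ray. They showed that the Morse boundary of such a group has no stationary measure, and no invariant compact metrizable topology with closed strata.

### Results

A space is *regular at* a point if every neighbourhood of the point contains a closed neighbourhood of it. A *$k_\omega$-space* is a direct limit of an increasing sequence of compact Hausdorff spaces.

**Theorem A.** *If $\partial X\ne\emptyset$, the following are equivalent.*

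1. *$\partial X$ is σ-compact.*
2. *$\partial X$ is a $k_\omega$-space.*
3. *$\partial X$ is normal and paracompact.*
4. *$\partial X$ is regular at some point.*
5. *$\partial X\times\partial X$ is sequential.*
6. *$\partial X$ has no closed subspace homeomorphic to $\mathbb N^{\mathbb N}$.*

For groups, (1)⇔(2) is in [AZ], and (2) implies (3)–(6) by general topology. The new content is that each of (3)–(6) implies (1). Combining the theorem with the results of [AZ] and [Zb] quoted above gives the following.

**Corollary.** *A finitely generated group has regular Morse boundary if and only if it is Morse local-to-global. There are finitely generated $C'(1/6)$ groups whose Morse boundary is non-empty and regular at no point.*

The next theorem is the direct strengthening of Murray's. A space is *Fréchet–Urysohn at* $\xi$ if every set whose closure contains $\xi$ contains a sequence converging to $\xi$. *Visual topologies* are defined in §2. They include the direct limit topology, the Cashen–Mackay topology and, for CAT(0) spaces, the cone topology. Fix a probability measure $\mu$ on $G$ whose support generates $G$ as a semigroup.

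**Theorem B.** *If $\partial X\neq\emptyset$, the following are equivalent.*

1. *$X$ is hyperbolic.*
2. *$\partial X$ is non-meagre in itself for some visual topology.*
3. *$\partial X$ is Fréchet–Urysohn at some point.*
4. *Some sequence of non-empty open sets converges to a point of $\partial X$, meaning that each neighbourhood of the point contains all but finitely many of them.*
5. *$\partial X$ carries a $\mu$-stationary Borel probability measure.*
6. *The set $\partial X$ has a $G$-invariant compact metrizable topology in which the closure of each stratum lies in a stratum.*

Compact subsets of $\partial X$ are metrizable, so each of Murray's four topological conditions implies (3). Conditions (3) and (4) are handled by refining arguments of [Mu] and [CCS]. Condition (2) needs no σ-compactness, and it shows that the Cashen–Mackay boundary is locally compact or completely metrizable only in the hyperbolic case. Conditions (5) and (6) remove both extra hypotheses from the two results of [HSZ] quoted above.

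Thus a non-empty $\partial X$ is of exactly one of three types:

| Case | Topology of $\partial X$ |
|---|---|
| $X$ hyperbolic | compact and metrizable |
| $X$ not hyperbolic, $\partial X$ σ-compact | paracompact, meagre, nowhere Fréchet–Urysohn |
| $\partial X$ not σ-compact | nowhere regular, meagre, nowhere Fréchet–Urysohn |

The construction used for Theorem A also answers the question of [CCS].

**Theorem C.** *If $|\partial X|\ge3$, then every non-empty open subset of $\partial X$ contains a Cantor set.*

For groups with σ-compact boundary, the existence of a Cantor set already follows from [AZ, Corollary 1.2]. The proofs of Theorems A–C do not use [AZ].

## 2. Preliminaries

Write $|x|=d(o,x)$ and $\mathbb N=\{1,2,\dots\}$. If $s$ is a finite sequence in $\mathbb N$, then $sn$ denotes $s$ followed by $n$. The first $k$ terms of a sequence $f$ are denoted $f|k$.

A *ray* is a geodesic ray starting at $o$. The space $\mathcal R$ of rays is compact and metrizable under locally uniform convergence. The triangle inequality gives
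$$d(\alpha(t),\gamma(t))\le 2\,d(\alpha(t),\gamma)\qquad(\alpha,\gamma\in\mathcal R).\tag{2.1}$$

A *$\lambda$-quasi-geodesic* is a $(\lambda,\lambda)$-quasi-isometric embedding of an interval, not necessarily continuous. For a geodesic $\gamma$ and $q\in\mathbb N$, let $w_\gamma(q)\in[0,\infty]$ be the supremum of $d(z,\gamma[s,t])$. Here $s\le t$ are arbitrary, and $z$ ranges over all points of $\lambda$-quasi-geodesics from $\gamma(s)$ to $\gamma(t)$ with $1\le\lambda<q+1$.

Moving the endpoints of a quasi-geodesic slightly preserves the strict inequality $\lambda<q+1$. Hence
$$\gamma_j\to\gamma\text{ in }\mathcal R\quad\Longrightarrow\quad w_\gamma(q)\le\liminf_j w_{\gamma_j}(q).\tag{2.2}$$

A *gauge* is an element $N\in\mathbb N^{\mathbb N}$, and $\gamma$ is *$N$-Morse* if $w_\gamma\le N$. This property passes to subsegments. A family of geodesics is *uniformly Morse* if its members share a gauge, or equivalently if $w_\gamma(q)$ is bounded on the family for each $q$. By [Li, Lemma 3.1], the usual definition gives the same uniformly Morse families. Our normalization plays the role of the refined gauges in the corrigendum to [Co].

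We use three standard facts; see [Co, §2], [CCM, Lemmas 2.3 and 2.4] and [HSZ, Lemma 2.4].

**(M1)** If two sides of a geodesic triangle with vertices in $X\cup\partial X$ are $N$-Morse, then the third is $N'$-Morse and the triangle is $\delta$-slim. Here $N'$ and $\delta$ depend only on $N$.

**(M2)** If the endpoints of a geodesic segment are within $C$ of those of an $N$-Morse segment, then it is $N'$-Morse and the two segments are at Hausdorff distance at most $C'$. Here $N'$ and $C'$ depend only on $N$ and $C$.

**(M3)** If a ray $\alpha$ is asymptotic to an $N$-Morse ray $\gamma$, then $\alpha$ is $N'$-Morse and $d(\alpha(t),\gamma(t))\le C$ for all $t$. Here $N'$ and $C$ depend only on $N$.

The set $\partial X$ consists of the asymptote classes of Morse rays. Fix a ray $\gamma_\xi$ representing each $\xi\in\partial X$. By (2.2), the set $\mathcal R_N$ of $N$-Morse rays is compact. Its image $\partial^N\subset\partial X$ is a *stratum*. The direct limit topology is the finest topology making every map $\mathcal R_N\to\partial X$ continuous. The group $G$ acts by homeomorphisms.

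Call a subset of $\partial X$ *bounded* if it lies in a stratum. By (M3), the family of all rays to a bounded set is uniformly Morse. A sequence *escapes* if every bounded set contains only finitely many of its terms.

**Lemma 2.1.**

(a) *Strata are closed, compact and metrizable, and $\partial X$ is sequential.*

(b) *Every unbounded set contains an escaping sequence of distinct points. Compact sets are bounded.*

(c) *Let $\alpha_j$ be a ray to $\xi_j$. Then $\xi_j\to\xi$ if and only if $\{\xi_j\}$ is bounded and every subsequential limit of $(\alpha_j)$ represents $\xi$.*

*Proof.* (a) By (M3), being asymptotic is a closed equivalence relation on $\mathcal R_N$. The quotients are therefore compact and metrizable, and the inclusions between them are closed embeddings. The gauges form a directed set, so each quotient embeds as a closed subspace of $\partial X$. A direct limit of metrizable spaces is sequential.

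(b) An unbounded set contains distinct points $\xi_j$ with $w_{\gamma_{\xi_j}}(q)\to\infty$ for some $q$. This sequence escapes by (M3). Every subset of it is closed, so it lies in no compact set.

(c) Convergent sequences are bounded by (b). For a bounded sequence, the $\alpha_j$ lie in a single $\mathcal R_N$. The claim follows because $\mathcal R_N\to\partial^N$ is a continuous map of compact metrizable spaces. ∎

For a sequence $s\in\mathbb N^k$, put
$$A_s=\{\xi\in\partial X:\text{ some ray }\gamma\text{ to }\xi\text{ has }w_\gamma(q)\le s(q)\text{ for all }q\le k\}.$$
Then $A_\emptyset=\partial X$, each $A_s$ is the increasing union of the sets $A_{sn}$, and $\partial^N\subset A_{N|k}$.

**Lemma 2.2.** *If $N$ is a gauge and $S_k\subset A_{N|k}$ is finite for each $k$, then $\bigcup_kS_k$ is bounded.*

*Proof.* For each $k$ and each point of $S_k$, choose a ray witnessing membership in $A_{N|k}$. For fixed $q$, all but finitely many of these rays have $w(q)\le N(q)$. The remaining ones are Morse, so their $w(q)$ is finite. ∎

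Call a topology $\tau$ on the set $\partial X$ *visual* if:

- it is sequential and coarser than, or equal to, the direct limit topology;
- whenever $\xi_j\to\xi$ in $\tau$ and $\alpha_j$ is a ray to $\xi_j$, every subsequential limit of $(\alpha_j)$ represents $\xi$.

The direct limit topology is visual by Lemma 2.1, and the CAT(0) cone topology is clearly visual. The Cashen–Mackay topology is first countable and coarser than the direct limit topology [CM, §§5, 7]. By its definition, convergence to $\xi$ forces the $\alpha_j$ to pass within a fixed distance of points of $\gamma_\xi$ tending to infinity. So it is visual by (M2) and (2.1).

By (2.2), *every $A_s$ is closed in every visual topology*.

## 3. Translating boundary points

**Lemma 3.1.** *For families $g_i\in G$ and $\eta_i\in\partial X$, any two of the following imply the third:*

- *the segments $[o,g_io]$ are uniformly Morse;*
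- *$\{\eta_i\}$ is bounded;*
- *$\{g_i\eta_i\}$ is bounded.*

*Proof.* Apply (M1) to the triangles with vertices $o$, $g_io$ and $g_i\eta_i$. ∎

**Lemma 3.2.** *If the segments $[o,go]$, $g\in G$, are uniformly Morse, then $X$ is hyperbolic. This is the case if $\partial X$ is non-empty and bounded.*

*Proof.* By translation and (M2), all geodesic segments are uniformly Morse. So all triangles are uniformly slim by (M1). The second assertion follows from Lemma 3.1. ∎

The next lemma is a form of the weak convergence property in [Mu], [Li] and [CCS, §4].

**Lemma 3.3.** *Let $\xi\in\partial X$, and let $H\subset\partial X$ have three elements. Suppose that $|g_jo|\to\infty$ and that $g_jo$ stays at bounded distance from $\gamma_\xi$. After passing to a subsequence, there are $\eta\in H$ and $C\ge0$ such that:*

- *every ray to $g_j\eta$ passes within $C$ of $g_jo$;*
- *$g_j\eta\ne\xi$ for all $j$, and $g_j\eta\to\xi$.*

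*Proof.* By (M2), the segments $[o,g_jo]$ are uniformly Morse, and hence so are the segments $\sigma_j=[o,g_j^{-1}o]$. Pass to a subsequence along which $\sigma_j$ converges to a ray $\sigma$.

At least two points of $H$ are not represented by $\sigma$, and each $g_j$ sends at most one of them to $\xi$. After passing to a further subsequence, we may fix $\eta\in H$, not represented by $\sigma$, with $g_j\eta\neq\xi$ for all $j$.

Let $\alpha_j$ be any ray to $g_j\eta$. By (M1), the triangle with sides $\sigma_j$, $\gamma_\eta$ and $g_j^{-1}\alpha_j$ is $\delta$-slim, with $\delta$ independent of $j$ and $\alpha_j$. By (2.1), there is $t$ with $d(\sigma(t),\gamma_\eta)>\delta+1$. For large $j$, the point $\sigma_j(t)$ must therefore be within $\delta$ of $g_j^{-1}\alpha_j$. Discarding finitely many $j$, we get $d(g_jo,\alpha_j)\le t+\delta$.

By (M2), the rays $\alpha_j$ now stay in a fixed neighbourhood of $\gamma_\xi$ up to times tending to infinity. So their subsequential limits represent $\xi$. The set $\{g_j\eta\}$ is bounded by Lemma 3.1, and Lemma 2.1(c) gives convergence. ∎

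**Lemma 3.4.** *Suppose $X$ is not hyperbolic, and let $(\xi_k)$ be a bounded sequence in $\partial X$. There are points $\xi_{k,j}\neq\xi_k$ such that $\xi_{k,j}\to\xi_k$ as $j\to\infty$, and every bounded set meets only finitely many of the rows $\{\xi_{k,j}:j\in\mathbb N\}$.*

*Proof.* By Lemmas 3.2 and 2.1(b), there is an escaping sequence of distinct points. Cut it into consecutive triples $H_k$. Choose $g_{k,j}$ with $d(g_{k,j}o,\gamma_{\xi_k}(j))\le R$. For each $k$, apply Lemma 3.3 to obtain $\eta_k\in H_k$, renumber the subsequence, and put $\xi_{k,j}=g_{k,j}\eta_k$.

The segments $[o,g_{k,j}o]$ are uniformly Morse in both indices, because $(\xi_k)$ is bounded. If a bounded set met infinitely many rows, then by Lemma 3.1 infinitely many of the $\eta_k$ would form a bounded set. This is impossible. ∎

## 4. Proof of Theorem B

If $X$ is hyperbolic, then $\partial X$ is its Gromov boundary. It is compact and metrizable, and it is a single stratum. Every non-empty compact metrizable $G$-space carries a $\mu$-stationary probability measure. Thus (2)–(6) hold.

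For the rest of this section, assume that $X$ is not hyperbolic.

**Condition (3) fails.** Fix $\xi\in\partial X$. Lemma 3.4, applied to a constant sequence, gives points $\xi_k\ne\xi$ converging to $\xi$. Apply the lemma again to $(\xi_k)$, and put $S=\{\xi_{k,j}\}\setminus\{\xi\}$.

The closure of $S$ contains each $\xi_k$, and hence contains $\xi$. A convergent sequence in $S$ is bounded, so it lies in finitely many rows. Its limit therefore belongs to $S$ or is one of the $\xi_k$. In either case the limit is not $\xi$.

**Condition (4) fails.** We first show the following.

$(*)$ *For any non-empty open sets $U_k$, there is an unbounded sequence whose $k$-th term lies in $U_k$.*

Choose $\xi_k\in U_k$. If this sequence is bounded, replace $\xi_k$ by a point $\xi_{k,j}\in U_k$ given by Lemma 3.4. The new sequence escapes, which proves $(*)$.

If the $U_k$ converged to a point, every such sequence would converge and hence be bounded. So (4) fails.

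In particular, no homeomorphism $h$ of $\partial X$ has classical north–south dynamics. Otherwise the sets $h^k(U)$ would converge to the attracting point, for any non-empty open $U$ disjoint from a neighbourhood of the repelling point. Murray [Mu, §4.1] observed this failure in one example.

**Condition (2) fails.** Suppose $\partial X$ is non-meagre for a visual topology $\tau$. By the Banach category theorem, some non-empty $\tau$-open set $U_0$ has no non-empty meagre $\tau$-open subset.

The sets $A_s$ are $\tau$-closed, and $A_s=\bigcup_nA_{sn}$. We can therefore choose, inductively, integers $N(k)$ and non-empty $\tau$-open sets
$$U_k\subset U_{k-1}\cap A_{N|k}.$$
The $U_k$ are open in the direct limit topology. By Lemma 2.2, every sequence with $k$-th term in $U_k$ is bounded. This contradicts $(*)$.

Conditions (5) and (6) are excluded by the following more general statement. Its first step is a maximum principle of the kind used in [MT] and [HSZ].

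**Proposition 4.1.** *Suppose $X$ is not hyperbolic.*

(a) *$\partial X$ carries no $\mu$-stationary Borel probability measure.*

(b) *Let $B$ be a separable metrizable $G$-space containing the $G$-set $\partial X$ as an invariant subset. Suppose that the closure in $B$ of every stratum lies in a stratum. Then $\partial X$ is null for every $\mu$-stationary Borel probability measure on $B$.*

*Proof.* Let $\nu$ be a stationary probability measure in either setting. We first claim that no bounded measurable set $K\subset\partial X$ has $\nu(K)>1/2$.

Suppose otherwise. Put $\varphi(g)=\nu(gK)$ and $m=\sup\varphi>1/2$. Fix $h\in G$, and choose $n$ with $p=\mu^{*n}(h)>0$. Stationarity gives
$$\varphi(g)=\sum_{a\in G}\mu^{*n}(a)\,\varphi(a^{-1}g)\le p\,\varphi(h^{-1}g)+(1-p)m .$$
If $\varphi(g)$ is close enough to $m$, then both $\varphi(g)$ and $\varphi(h^{-1}g)$ exceed $1/2$. For such $g$, both $gK$ and $h^{-1}gK$ meet $K$.

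By Lemma 3.1, the segments $[o,go]$ and $[ho,go]$ are Morse with a gauge depending only on $K$. By (M1), the same is true of $[o,ho]$. Since $h$ was arbitrary, Lemma 3.2 shows that $X$ is hyperbolic. This contradiction proves the claim.

(a) Choose $N(1),N(2),\dots$ inductively so that $\nu(A_{N|k})>2/3$ for all $k$. Then $K=\bigcap_kA_{N|k}$ has measure at least $2/3$. Every sequence in $K$ is bounded by Lemma 2.2, so $K$ is bounded by Lemma 2.1(b). This contradicts the claim.

(b) Suppose the outer measure $\nu^*(\partial X)$ is positive. Take a Borel set $E\supset\partial X$ with $\nu(E)=\nu^*(\partial X)$. Intersecting its translates, we may assume $E$ is invariant. The normalized restriction of $\nu$ to $E$ is stationary, so we may assume $\nu^*(\partial X)=1$.

Outer measure is continuous along increasing unions. Hence there is a gauge $N$ with $\nu^*(A_{N|k})>2/3$ for all $k$. Taking closures in $B$, the set $K=\bigcap_k\overline{A_{N|k}}$ has measure at least $2/3$.

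Fix a compatible metric on $B$. Choose a sequence $z_k\in K$ having every point of $K$ as a cluster point, and choose $\xi_k\in A_{N|k}$ within $1/k$ of $z_k$. The set $\{\xi_k\}$ is bounded by Lemma 2.2, and its closure in $B$ contains $K$. So $K$ is a bounded subset of $\partial X$, contradicting the claim. ∎

Part (a) excludes (5). A topology as in (6) would carry a stationary probability measure, contradicting (b) with $B=\partial X$. This proves Theorem B. ∎

## 5. Lacunary chains

We need to join infinitely many Morse segments without a local-to-global property. Abbott and Zbinden [AZ, Lemma 1.4] prove a concatenation result in Cayley graphs. We prove a version in which the segments can be chosen one at a time, before their common gauge is known.

For $\lambda\in\mathbb N$, a *$\lambda$-path* is an arclength-parametrized path in which every subpath, with endpoints $u$ and $v$ say, has length at most $\lambda d(u,v)+\lambda$. A $\lambda$-path is a $\lambda$-quasi-geodesic. Conversely, every quasi-geodesic segment is at bounded Hausdorff distance from a $\lambda$-path with the same endpoints, where the bound and $\lambda$ depend only on the quasi-geodesic constants [BH, III.H.1.11].

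The first lemma is a standard projection argument.

**Lemma 5.1.** *Let $\beta$ be a $\lambda$-path and $[x,y]$ an $N$-Morse segment. Let $p$ and $p'$ be points of $\beta$ closest to $x$ and $y$ respectively. If*
$$d(p,p')\ge2\big(d(x,p)+d(y,p')\big),$$
*then the part of $\beta$ between $p$ and $p'$ lies within $N(3\lambda)$ of $[x,y]$.*

*Proof.* It suffices to show that the concatenation of $[x,p]$, this part of $\beta$, and $[p',y]$ is a $3\lambda$-path.

For $u\in[x,p]$ and $v\in\beta$ we have $d(u,p)\le d(u,v)$, and so $d(p,v)\le2d(u,v)$. The subpath from $u$ to $v$ therefore has length at most $(2\lambda+1)d(u,v)+\lambda$. The other end is symmetric.

For $u\in[x,p]$ and $v\in[p',y]$, put $L=d(p,p')$. Then $d(u,v)\ge L/2$, and the subpath has length at most $L/2+\lambda L+\lambda$. This gives the same bound. ∎

**Lemma 5.2.** *For every gauge $M$ there is a gauge $M'$ with the following property. If $\gamma$ is a ray and $\gamma[t,8t]$ is $M$-Morse for all $t\ge0$, then $\gamma$ is $M'$-Morse.*

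*Proof.* Let $\beta$ be a $\lambda$-path from $\gamma(s)$ to $\gamma(t)$, and put $D=M(3\lambda)+1$. Let $\beta'$ be a subpath that stays at distance at least $D$ from $\gamma[s,t]$ and whose endpoints are at distance exactly $D$ from it.

Choose $s\le a\le b\le t$ so that $\gamma(a)$ and $\gamma(b)$ are at distance $D$ from the two endpoints of $\beta'$, in some order. Put
$$L=b-a,\qquad x=\gamma(a+L/8),\qquad y=\gamma(b).$$
Since $b\le8(a+L/8)$, the segment of $\gamma$ from $x$ to $y$ is $M$-Morse.

Let $p,p'$ be points of $\beta'$ closest to $x,y$, and put $c=d(x,p)+d(y,p')$. Then
$$c\le L/8+2D,\qquad d(p,p')\ge 7L/8-c.$$
If $L\ge12D$, then $d(p,p')\ge2c$. Lemma 5.1 then puts $p$ within $D-1$ of $\gamma[s,t]$, a contradiction.

So $L<12D$, and $\beta'$ has length at most $14\lambda D+\lambda$. It follows that $\beta$ lies within $D+14\lambda D+\lambda$ of $\gamma[s,t]$. ∎

Define the *shadow* of $x\in X$ by
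$$\operatorname{Sh}(x)=\{\alpha\in\mathcal R: d(x,\alpha)\le|x|/10\}.$$
The function $\alpha\mapsto d(x,\alpha)$ is continuous on $\mathcal R$, so shadows are compact. Note that $\operatorname{Sh}(o)=\mathcal R$.

**Lemma 5.3.** *If $\alpha,\gamma\in\operatorname{Sh}(x)$ and $\gamma$ is $N$-Morse, then $d(\alpha(t),\gamma(t))\le2N(3)$ for all $t\le|x|/2$.*

*Proof.* Let $y\in\gamma$ be closest to $x$, and let $p'\in\alpha$ be closest to $y$. Then $d(y,p')\le0.2|x|$ and $|p'|\ge0.7|x|$. Apply Lemma 5.1 to the $1$-path $\alpha$ and the segment of $\gamma$ from $o$ to $y$, with $p=o$. Then use (2.1). ∎

**Lemma 5.4.** *For every gauge $N$ there is a gauge $N'$ with the following property. Let $x_0=o,x_1,x_2,\dots$ satisfy $|x_{k+1}|>10|x_k|$, and suppose that each $[x_k,x_{k+1}]$ is $N$-Morse. Then every ray in $\bigcap_k\operatorname{Sh}(x_k)$ is $N'$-Morse.*

*Proof.* Let $\gamma$ be such a ray, and let $\gamma(t_k)$ be a point of $\gamma$ closest to $x_k$. Then $0.9|x_k|\le t_k\le1.1|x_k|$. Consequently $t_0=0$, $t_k\to\infty$, and
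$$t_{k+1}\ge8t_k,\qquad t_{k+2}-t_k\ge0.2\,(|x_k|+|x_{k+2}|).$$

By (M1), the segment $[x_k,x_{k+2}]$ is $N_1$-Morse, where $N_1$ depends only on $N$. By Lemma 5.1, the segment $\gamma[t_k,t_{k+2}]$ lies within $N_1(3)$ of it. By (M2), $\gamma[t_k,t_{k+2}]$ is $M$-Morse, where $M$ depends only on $N$.

Every interval $[t,8t]$ lies in some $[t_k,t_{k+2}]$, so Lemma 5.2 applies. ∎

## 6. A tree of boundary points

Fix an injection $e$ from the set of finite sequences in $\mathbb N$ into $\mathbb N$.

**Proposition 6.1.** *Let $\xi\in\partial X$. For each finite sequence $s$, let $H_s\subset\partial X$ have three elements. There are $g_s\in G$ and $\eta_s\in\partial X$, with $g_\emptyset=1$ and $\eta_\emptyset=\xi$, such that the points*
$$x_s=g_so,\qquad \xi_s=g_s\eta_s$$
*satisfy the following for all $s$ and $n$.*

**(T1)** *$\eta_{sn}\in H_s$ and $\xi_{sn}\ne\xi_s$. Moreover, $\xi_{sn}\to\xi_s$ as $n\to\infty$.*

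**(T2)** *$x_{sn}$ is within $R$ of the geodesic $g_s\gamma_{\eta_s}$, and $|x_{sn}|>10|x_s|$.*

**(T3)** *Every ray $\alpha$ to $\xi_{sn}$ satisfies $d(x_{sn},\alpha)<|x_{sn}|/10$.*

**(T4)** *$\operatorname{Sh}(x_{sn})\subset\operatorname{Sh}(x_s)$.*

**(T5)** *For every $\alpha\in\operatorname{Sh}(x_{sn})$ there is a ray $\beta$ to $\xi_s$ with $w_\beta(q)\le w_\alpha(q)+1$ for all $q\le e(s)$.*

*Proof.* Suppose $g_s$ and $\eta_s$ have been chosen. Pick $h_j\in G$ so that $y_j=h_jo$ is within $R$ of $g_s\gamma_{\eta_s}(j)$. The points $y_j$ tend to infinity and stay at bounded distance from $\gamma_{\xi_s}$. Apply Lemma 3.3 to $\xi_s$ and $H_s$, obtaining a subsequence and a point $\eta\in H_s$.

We will set $\eta_{sn}=\eta$ and let $(g_{sn})_n$ be a tail of this subsequence. By Lemma 3.3, any sufficiently late tail satisfies (T1)–(T3).

Suppose that (T4) or (T5), with $y_j$ in place of $x_{sn}$, fails for infinitely many $j$. Choose rays $\alpha_j\in\operatorname{Sh}(y_j)$ witnessing the failure, and pass to a subsequence converging to a ray $\beta$. For large $j$ we have $\gamma_{\xi_s}\in\operatorname{Sh}(y_j)$. By Lemma 5.3, $\beta$ represents $\xi_s$.

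If $s\neq\emptyset$, then $d(x_s,\beta)<|x_s|/10$ by (T3) at the previous stage. So $\alpha_j\in\operatorname{Sh}(x_s)$ for large $j$. For $s=\emptyset$ this is automatic. Also, $\beta$ is Morse, so (2.2) gives $w_\beta(q)\le w_{\alpha_j}(q)+1$ for all $q\le e(s)$ and all large $j$. This contradicts the choice of the $\alpha_j$.

Hence a sufficiently late tail satisfies all five conditions. ∎

For $f\in\mathbb N^{\mathbb N}$, put $\operatorname{Sh}(f)=\bigcap_k\operatorname{Sh}(x_{f|k})$. This set is non-empty by (T3), (T4) and compactness.

**Lemma 6.2.** *For every bounded set $K\subset\partial X$ there is a gauge $M$ such that:*

(a) *if $\eta_{f|k}\in K$ for all $k\ge0$, then every ray in $\operatorname{Sh}(f)$ is $M$-Morse;*

(b) *if $\eta_t\in K$ for every initial segment $t$ of $s$, including $\emptyset$ and $s$, then every ray to $\xi_s$ is $M$-Morse.*

*Proof.* If $\eta_t\in K$, then (T2) and (M2) show that $[x_t,x_{tn}]$ is Morse with a gauge depending only on $K$. So (a) follows from Lemma 5.4.

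For (b), let $\alpha$ be a ray to $\xi_s$. By (T3) and (T4), it lies in $\operatorname{Sh}(x_t)$ for every initial segment $t$ of $s$. The geodesic $g_s\gamma_{\eta_s}$ starts at $x_s$ and is at finite Hausdorff distance from $\alpha$. We can therefore extend the finite chain $o,\dots,x_s$ by a sufficiently sparse sequence of points on this geodesic, all of whose shadows contain $\alpha$. Lemma 5.4 applies to the extended chain. ∎

**Proof of Theorem C.** Given $\xi\in\partial X$, apply Proposition 6.1 with every $H_s$ equal to one fixed triple. The set $\{\xi_s\}$ is bounded by Lemma 6.2(b), and it has no isolated points by (T1). Its closure is therefore a compact metrizable space that contains $\xi$ and has no isolated points. Every non-empty open subset of such a space contains a Cantor set. ∎

## 7. Proof of Theorem A

Suppose first that some countable family of strata is *cofinal*, meaning that every stratum lies in one of its members. We may take the family to be an increasing sequence $(K_n)$. Then $\partial X=\varinjlim K_n$, which gives (1) and (2).

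A $k_\omega$-space is normal, and $\partial X\times\partial X=\varinjlim(K_n\times K_n)$; see [FT]. Regular Lindelöf spaces are paracompact and the $K_n$ are metrizable, so (3) and (5) hold. Condition (4) follows from normality. Condition (6) holds because $\mathbb N^{\mathbb N}$ is not σ-compact.

**From now on, assume that no countable family of strata is cofinal.** We show that all six conditions fail. Fix an arbitrary point $\xi\in\partial X$.

### Step 1. Choosing the triples

There is a gauge $N$ such that $A_{N|k}$ is unbounded for every $k$. Otherwise every stratum would lie in one of the countably many bounded sets of the form $A_s$, giving a countable cofinal family.

For each $k\geq 1$, choose an escaping sequence of distinct points in $A_{N|k}$ and cut it into consecutive triples $H_{k,1},H_{k,2},\dots$. These have two properties, the second by Lemma 2.2.

**(D1)** For fixed $k$, every bounded set meets only finitely many of the $H_{k,m}$.

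**(D2)** For every $h\in\mathbb N^{\mathbb N}$, the set $\bigcup_k\bigcup_{m\le h(k)}H_{k,m}$ is bounded.

Geodesics that are well behaved up to a prescribed level and arbitrarily bad beyond it also underlie the examples in [Zb].

Apply Proposition 6.1 to $\xi$, with $H_\emptyset=H_{1,1}$, and with $H_s=H_{k,m}$ whenever $s$ has length $k\ge1$ and last entry $m$. Then
$$\eta_{f|(k+1)}\in H_{k,f(k)}\qquad(f\in\mathbb N^{\mathbb N},\ k\ge1).\tag{7.1}$$

### Step 2. A continuous map $\Phi:\mathbb N^{\mathbb N}\to\partial X$

Fix $h\in\mathbb N^{\mathbb N}$. By (7.1), (D2) and Lemma 6.2, the rays in $\operatorname{Sh}(f)$ and the rays to $\xi_{f|k}$ are uniformly Morse over all $f\le h$ and all $k$.

In particular, for every $f$ the rays in $\operatorname{Sh}(f)$ are Morse. They are pairwise asymptotic by Lemma 5.3. Let $\Phi(f)$ be the point they represent.

Suppose $f_j\to f$, and choose $\alpha_j\in\operatorname{Sh}(f_j)$. The $f_j$ have a common upper bound $h$, so $\{\Phi(f_j)\}$ is bounded. For each $k$, the rays $\alpha_j$ eventually lie in the closed set $\operatorname{Sh}(x_{f|k})$. Their subsequential limits therefore lie in $\operatorname{Sh}(f)$. By Lemma 2.1(c), $\Phi(f_j)\to\Phi(f)$. Thus $\Phi$ is continuous.

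The same argument, applied to rays to the points $\xi_{f|j}$ and using (T3) and (T4), gives
$$\xi_{f|j}\longrightarrow\Phi(f)\qquad(j\to\infty).\tag{7.2}$$

### Step 3. Preimages of strata are compact

Let $S\subset\mathbb N^{\mathbb N}$ be the preimage of a stratum. It is closed, so it suffices to show that each coordinate is bounded on $S$.

Let $T$ be the set of finite initial segments of elements of $S$. Choose $M$ so that all rays to points of $\Phi(S)$ are $M$-Morse. For $t=f|k$ with $f\in S$, apply (T5) with $s=t$ and $n=f(k+1)$ to a ray in $\operatorname{Sh}(f)$. This gives a ray $\beta_t$ to $\xi_t$ with
$$w_{\beta_t}(q)\le M(q)+1\qquad\text{for all }q\le e(t).$$
Since $e$ is injective, for each fixed $q$ this inequality holds for all but finitely many $t\in T$. Each $\beta_t$ is Morse, so the $\beta_t$ are uniformly Morse. Hence $\{\xi_t:t\in T\}$ is bounded.

Let $T_k$ be the set of elements of $T$ of length $k$. We prove by induction on $k$ that

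- the segments $[o,x_t]$, $t\in T_k$, are uniformly Morse;
- the set $\{\eta_t:t\in T_k\}$ is bounded.

The first assertion is trivial for $k=0$. For any $k$, it implies the second by Lemma 3.1, because the points $g_t\eta_t=\xi_t$ form a bounded set. By (T2) and (M2), the second assertion makes the segments $[x_t,x_{tn}]$, for $t\in T_k$ and $n\in\mathbb N$, uniformly Morse. Then (M1) gives the first assertion for $k+1$.

Thus $\{\eta_{f|(k+1)}:f\in S\}$ is bounded for each $k$. By (7.1) and (D1), the set $\{f(k):f\in S\}$ is finite. So $S$ is compact.

It follows that **$\Phi$ is a closed map with compact fibres**. Indeed, if $C\subset\mathbb N^{\mathbb N}$ is closed and $K$ is a stratum, then $\Phi(C)\cap K=\Phi(C\cap\Phi^{-1}K)$ is compact, and hence closed in $K$.

### Step 4. All six conditions fail

**Conditions (1) and (2).** If $\partial X$ were σ-compact, it would be a countable union of strata by Lemma 2.1(b). By Step 3, $\mathbb N^{\mathbb N}$ would be σ-compact, which is false.

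**Conditions (3) and (4).** The fibre $\Phi^{-1}(\xi)$ is compact. So there is $n_0$ such that the closed set
$$F=\Phi\big(\{f:f(1)\ge n_0\}\big)$$
does not contain $\xi$.

Let $V$ be any open neighbourhood of $\xi=\xi_\emptyset$. By (T1), we can choose $f(1)\ge n_0$ with $\xi_{f|1}\in V$. Once $\xi_{f|k}\in V$, we can use (T1) again to choose $f(k+1)$ with $\xi_{f|(k+1)}\in V$. For the resulting sequence $f$, (7.2) gives
$$\Phi(f)\in\overline V\cap F.$$
Hence the neighbourhood $\partial X\setminus F$ of $\xi$ contains no closed neighbourhood of $\xi$. Since $\xi$ was arbitrary, $\partial X$ is regular at no point. Points are closed, so $\partial X$ is not normal either.

This argument was suggested by Schröder's theorem that the sequential topology on $\mathbb N^{\mathbb N^{\mathbb N}}$ is not regular [Sc].

**Condition (5).** Put
$$a=\Phi(1,1,\dots),\qquad a_{k,m}=\Phi(1,\dots,1,m,1,\dots),$$
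where $m$ is in position $k$. By continuity of $\Phi$, every neighbourhood of $a$ contains the entire row $\{a_{k,m}:m\in\mathbb N\}$ for all large $k$. By Step 3, each row escapes.

The space $X$ is not hyperbolic, since $\partial X$ is not compact. Apply Lemma 3.4 to the constant sequence $\xi$. This gives points $b_{k,m}\ne\xi$ such that $b_{k,m}\to\xi$ as $m\to\infty$, and every bounded set meets only finitely many of their rows. Let
$$W=\{(a_{k,m},b_{k,m}):k,m\in\mathbb N\}.$$

A product of two bounded sets contains only finitely many points of $W$: the second factor bounds $k$, and the first then bounds $m$. So $W$ is sequentially closed. However, $(a,\xi)\notin W$, and every neighbourhood of $(a,\xi)$ meets $W$, as one sees by taking first $k$ and then $m$ large. Thus $\partial X\times\partial X$ is not sequential.

**Condition (6).** The set $P=\Phi(\mathbb N^{\mathbb N})$ is closed in $\partial X$. It is the image of a Polish space under a continuous closed map with compact fibres, so it is Polish [En, Theorems 3.9.10 and 4.4.15]. It is not σ-compact, by Step 3. By Hurewicz's theorem [Ke, Theorem 7.10], a Polish space that is not σ-compact contains a closed copy of $\mathbb N^{\mathbb N}$.

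This completes the proof of Theorem A. ∎

## References

[AZ] C. Abbott and S. Zbinden, *Connections between the topology of the Morse boundary, the Morse local-to-global property and acylindrical hyperbolicity*, arXiv:2605.11126.

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[CCM] R. Charney, M. Cordes and D. Murray, *Quasi-Möbius homeomorphisms of Morse boundaries*, arXiv:1801.05315.

[CCS] R. Charney, M. Cordes and A. Sisto, *Complete topological descriptions of certain Morse boundaries*, arXiv:1908.03542.

[CD] M. Cordes and M. Durham, *Boundary convex cocompactness and stability of subgroups of finitely generated groups*, Int. Math. Res. Not. (2019).

[CM] C. Cashen and J. Mackay, *A metrizable topology on the contracting boundary of a group*, arXiv:1703.01482.

[Co] M. Cordes, *Morse boundaries of proper geodesic metric spaces*, Groups Geom. Dyn. 11 (2017), 1281–1306. Corrigendum, with A. Sisto and S. Zbinden, ibid. 18 (2024), 1559–1563.

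[CS] R. Charney and H. Sultan, *Contracting boundaries of CAT(0) spaces*, J. Topol. 8 (2015).

[En] R. Engelking, *General Topology*, Heldermann, 1989.

[FT] S. Franklin and B. Smith Thomas, *A survey of $k_\omega$-spaces*, Topology Proc. 2 (1977).

[HSZ] V. He, D. Spriano and S. Zbinden, *Sigma-compactness of Morse boundaries in Morse local-to-global groups and applications to stationary measures*, arXiv:2407.18863.

[Ke] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Li] Q. Liu, *Dynamics on the Morse boundary*, arXiv:1905.01404.

[MT] J. Maher and G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742 (2018).

[Mu] D. Murray, *Topology and dynamics of the contracting boundary of cocompact CAT(0) spaces*, arXiv:1509.09314.

[Sc] M. Schröder, *The sequential topology on $\mathbb N^{\mathbb N^{\mathbb N}}$ is not regular*, Math. Structures Comput. Sci. 19 (2009).

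[Zb] S. Zbinden, *Small cancellation groups with and without sigma-compact Morse boundary*, arXiv:2307.13325.
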